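\documentclass[a4paper,12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{bm}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Peer Selection with Friends and Enemies:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\small
A grant has to go to a needy member of a group. The members know who is needy, but the planner does not. Each member cares first about herself, and then about helping her friends and hurting her enemies. Bloch, Dutta and Dziubi\'{n}ski showed that a structurally balanced network of at least four agents admits an efficient and dominant strategy incentive compatible mechanism exactly when all agents are friends or the network splits into at least three mutually impartial groups. We give a short proof of this theorem. Sufficiency comes from one deterministic rule, which takes the place of their three probabilistic mechanisms. Necessity comes from one lemma, which also gives their impossibility theorem for unknown networks.
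\normalsize
\end{abstract}

\section{Introduction}

We study a planner who wishes to award a grant to a needy agent, and who can learn who is needy only by asking the agents themselves. Their answers may be coloured by their relationships. Everyone would like to receive the grant and, failing that, to see it go to a friend and not to an enemy. The planner looks for a mechanism which makes truthful reporting a dominant strategy, and which selects a needy agent whenever there is one.

This model is due to Bloch, Dutta and Dziubi\'{n}ski \cite{bdd}, henceforth BDD. They give three intersection conditions on a known network, each of which guarantees that such a mechanism exists (their Theorems 1--3). They show that none exists when the network is unknown (Theorem 4). These results lead up to a characterization of the structurally balanced networks that admit such a mechanism (Theorem 5). Our purpose is to give a short and self-contained proof of the characterization. The other four theorems are obtained along the way.\footnote{We do not take up their comparison of second-best mechanisms, on which the five theorems do not rely.}

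We first simplify the construction. BDD divide the grant among the agents reported to be needy, and must then check that shares computed from different sets of reports add up to at most one. But the planner needs only \emph{one} needy agent. We therefore read each report as a nomination of the first needy agent on the list. A candidate wins if her own panel of referees nominates her unanimously. Each of the three intersection conditions says that any two panels overlap, so there cannot be two winners. In particular, none of these conditions requires the planner to randomize.

We then turn to impossibility. BDD use a structure lemma to break a balanced network into cliques, and treat networks with one and with two components separately. They write out the case of four nonempty cliques and leave the others to similar arguments. We use a single observation: if a set of agents is sure to receive the grant, an agent for whom this set is exactly her own side, or exactly the opposing side, cannot change that fact. One message profile then settles all the cases together, and no structure lemma is needed.

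\section{Related Literature}

The closest work is BDD \cite{bdd}, which contains the only earlier proofs of these theorems known to us. Besides the model and the statements, we take three ideas from it. The first is the choice of referees for each candidate, and the second is the use of a ``sink'' who receives whatever is not awarded. The third is to reach a contradiction by approaching one message profile from two truthful profiles, one agent at a time. Our contribution lies in the deterministic rule, the common treatment of the three conditions, and the removal of the case analysis.

Peer selection without friends or enemies goes back to Alon et al.\ \cite{alon} and Holzman and Moulin \cite{hm}. Our rule is a relative of the majority rule with a default agent in \cite{hm}, with panels in place of majorities.\footnote{Holzman and Moulin's impossibility theorem does not apply to it. That theorem concerns rules which always select someone and never select an agent without nominations.} Preventing two winners by requiring the consent of pairwise intersecting sets is a classical device in distributed computing. It is the basis of Maekawa's mutual exclusion algorithm \cite{maekawa}, from which we borrow it.

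Selectors who care about the identity of the winner also appear in the literature on biased juries. Amor\'{o}s \cite{amoros} allows jurors to have enemies and studies implementation by backward induction. Makihara \cite{makihara} studies allocation with positive externalities when the network describes who observes whom. Structural balance originates with Heider \cite{heider} and Cartwright and Harary \cite{ch}. No result from these papers is used in our proofs.

\section{The Model}

Let $V=\{1,\ldots,n\}$ be the set of agents. A \emph{network} divides $V\setminus\{i\}$, for each agent $i$, into her \emph{friends} $F_i$, her \emph{enemies} $E_i$ and her \emph{impartials} $I_i$. All three relations are symmetric. A \emph{state} consists of a network and a set $N\subseteq V$ of \emph{needy} agents, and the \emph{type} of $i$ in that state is $(N,F_i,E_i)$.

The planner considers every set $N$ possible, but may have some information about the network. We write $\Theta_i$ for the set of types of $i$ that are consistent with this information.

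\medskip
\noindent\textbf{Mechanism}

Each agent $i$ sends a message $m_i\in\Theta_i$.\footnote{Allowing agents to announce relationships that the planner knows to be false would change nothing. Our mechanisms read only the reports of $N$, and our impossibility proofs use only messages in $\Theta_i$.} For $p\in[0,1]^V$ and $S\subseteq V$, write $p(S)=\sum_{i\in S}p_i$. A \emph{mechanism} $g$ assigns to each message profile $\bm{m}$ a vector $p=g(\bm{m})\in[0,1]^V$ of selection probabilities. It must be \emph{valid}, meaning that $p(V)\le 1$, so the planner is allowed to select nobody. It is \emph{deterministic} if every $p_i$ is always $0$ or $1$. We say that $S$ \emph{wins} at $\bm{m}$ if $p(S)=1$. By validity, two disjoint sets cannot win at the same profile.

\medskip
\noindent\textbf{Preferences}

Agent $i$ ranks probability vectors by $p_i$, and breaks ties by
\[
u_i(p)=w_f\,p(F_i)-w_e\,p(E_i),
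\]
where $w_f,w_e>0$ are fixed weights. A mechanism is \emph{dominant strategy incentive compatible} (DSIC) if, for all $i$, $\bm{m}$ and $m_i'$, an agent $i$ of type $m_i$ weakly prefers $g(\bm{m})$ to $g(m_i',\bm{m}_{-i})$. It is \emph{efficient} if $N$ wins at the truthful profile of every state with $N\neq\varnothing$.

\section{Known Networks}

Suppose the planner knows the sets $R_i$, where $R$ is one of the relations $F$, $E$, $I$. She fixes a \emph{default outcome} $k$. If $R$ is $F$ or $E$, then $k$ is an agent. If $R=I$, then $k=0$, a symbol for selecting nobody, and we put $I_0=V$. The \emph{panel} of an agent $i\in V\setminus\{k\}$ is
\[
P_i=R_i\cap R_k .
\]
Every member of $P_i$ is indifferent between the outcomes $i$ and $k$. Indeed, she is selected in neither, and her value of $u$ is the same in both: it is $w_f$, $-w_e$ or $0$ according as $R$ is $F$, $E$ or $I$.

\medskip
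\noindent\textbf{Intersection Condition $R(k)$}: $P_i\cap P_j\neq\varnothing$ for all $i,j\in V\setminus\{k\}$, including $i=j$.
\medskip

The three cases $I(0)$, $E(k)$ and $F(k)$ are the three intersection conditions of BDD.

\begin{theorem}\label{th:known}
If the planner knows the sets $R_i$ and Condition $R(k)$ holds, then there is a deterministic mechanism that is DSIC and efficient.
\end{theorem}

\begin{proof}
An agent who reports a nonempty set of needy agents is said to \emph{nominate} its smallest element. Use the following rule.
\begin{quote}
Select $i\in V\setminus\{k\}$ if all members of $P_i$ nominate $i$. If there is no such $i$, the outcome is $k$.
\end{quote}
Any two panels share a member, and she nominates at most one agent. So at most one $i$ qualifies, and the rule is valid.

To check DSIC, suppose that agent $l$ turns the outcome $x$ into a different outcome $y$ by changing her message. Either $x=k$ or $l\in P_x$, since otherwise $P_x$ would still be unanimous for $x$. So $l$ is indifferent between $x$ and $k$. Reversing the change shows that she is also indifferent between $y$ and $k$. Hence she gains nothing.

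To check efficiency, note that under truthful reports everybody nominates $a=\min N$. Panels are nonempty, so no agent other than $a$ qualifies. Thus $a$ is selected, by her panel if $a\neq k$ and by default if $a=k$.
\end{proof}

\begin{remark}
Theorem \ref{th:known} is all that we use below. For completeness, the same notation also verifies the particular formulas in Theorems 1--3 of BDD, by a condensed form of their argument. Let $A_i$ be the set of $j\in V\setminus\{k\}$ whom all members of $P_i\cap P_j$ report as needy, and let $W=\{i\in V\setminus\{k\}: i\in A_i\}$. Their mechanisms give $1/|A_i|$ to each $i\in W$ and the remainder to $k$. This is valid on any network, because $W\subseteq A_i$ for all $i$. It is DSIC on any network, because agent $l$ can shift probability only among $k$ and the agents $i$ with $l\in P_i$, and she is indifferent among these outcomes. It is efficient under Condition $R(k)$, because truthful reports then give $A_i=N\setminus\{k\}$ for all $i$.
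\end{remark}

\section{Unknown Networks}

Both impossibility results rest on the next lemma, which holds whatever the planner knows about the network.

\begin{lemma}\label{lem}
Let $g$ be DSIC, let $S$ win at $\bm{m}$, and let $\bm{m}'=(m_i',\bm{m}_{-i})$. Then $S$ also wins at $\bm{m}'$ provided that
\begin{itemize}
\item[(a)] the set of friends in the new message $m_i'$ is $S\setminus\{i\}$, or
\item[(b)] the set of enemies in the old message $m_i$ is $S\setminus\{i\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $p=g(\bm{m})$, $p'=g(\bm{m}')$ and $D=S\setminus\{i\}$. DSIC for the two types $m_i$ and $m_i'$ gives $p_i=p_i'$. It is therefore enough to show that $p'(D)\ge p(D)$. Note that $p$ vanishes outside $S$. In case (a), DSIC for type $m_i'$ gives
\[
w_f\,p'(D)\ \ge\ u_i(p')\ \ge\ u_i(p)\ =\ w_f\,p(D).
\]
In case (b), DSIC for type $m_i$ gives
\[
-w_e\,p'(D)\ \le\ u_i(p')\ \le\ u_i(p)\ =\ -w_e\,p(D). \qedhere
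\]
\end{proof}

We can now prove Theorem 4 of BDD. Like them, we use only networks on which the planner would succeed if she knew them.

\begin{theorem}\label{th:unknown}
Let $n\ge4$. No mechanism is both DSIC and efficient when the network is unknown. This is so even if the planner knows that it is one of two suitably chosen networks, each satisfying Condition $I(0)$.
\end{theorem}

\begin{proof}
Split $V$ into two sets $S$ and $T$ of size at least two. In the network $G_S$, the members of $S$ are mutual friends and all other pairs are impartial. Define $G_T$ in the same way. In $G_S$, any agents $i,j$ have a common impartial in $T$ unless $T=\{i,j\}$, in which case they have one in $S$. So $G_S$, and likewise $G_T$, satisfies Condition $I(0)$.

Suppose $g$ is DSIC and efficient. Let $\bm{m}$ be the truthful profile for the network $G_T$ with $N=S$, and let $\bm{m}'$ be the truthful profile for $G_S$ with $N=T$. By efficiency, $S$ wins at $\bm{m}$. Switch the members of $S$ to their messages in $\bm{m}'$, one at a time. By Lemma \ref{lem}(a), $S$ still wins at the resulting profile $(\bm{m}'_S,\bm{m}_T)$. Symmetrically, starting from $\bm{m}'$ and switching the members of $T$ shows that $T$ wins at this same profile. This is a contradiction.
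\end{proof}

\section{Structural Balance}

A network is \emph{structurally balanced} if, among any three distinct agents, friends of friends are friends, enemies of enemies are friends, and friends of enemies are enemies. By symmetry, enemies of friends are then enemies. Let $s(i,j)$ be $1$ if $j\in F_i\cup\{i\}$, $-1$ if $j\in E_i$, and $0$ if $j\in I_i$. These four rules say that
\begin{equation}\label{eq:balance}
s(i,l)=s(i,j)\,s(j,l)\quad\text{whenever the right-hand side is nonzero},
\end{equation}
an identity that holds trivially if two of $i,j,l$ coincide.

The \emph{F-components} are the connected components of the graph of friendship links. The \emph{EF-components} are those of the graph of friendship and enmity links.\footnote{Thus ``exactly one F-component'' means that friendship links connect all of $V$. This is also how the phrase is used in the proof of Theorem 5 of BDD.} By \eqref{eq:balance}, the relations $s=1$ and $s\ne0$ are transitive. So the F-component of $a$ is $C_a=\{j: s(a,j)=1\}$, and her EF-component is $X_a=\{j:s(a,j)\neq0\}$.

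We come to the main result. Its first assertion is Theorem 5 of BDD.

\begin{theorem}\label{th:balance}
Let $n\ge4$, and suppose the network is structurally balanced and known to the planner. A DSIC and efficient mechanism exists if and only if the number of F-components is one or the number of EF-components is at least three. When one exists, it can be taken to be deterministic.
\end{theorem}

\begin{proof}
If there is one F-component, all agents are friends. Then Condition $F(k)$ holds for any agent $k$, since there is always an agent outside $\{i,j,k\}$. If there are at least three EF-components, Condition $I(0)$ holds, since some EF-component contains neither $i$ nor $j$. In both cases Theorem \ref{th:known} supplies a deterministic mechanism.

Otherwise there are at least two F-components and at most two EF-components. Choose $a$ and $b$ in different F-components, and in different EF-components if there are two. Then
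\[
C_a\cap C_b=\varnothing\qquad\text{and}\qquad X_a\cup X_b=V.
\]
Suppose $g$ is DSIC and efficient. For $i\in X_a$, \eqref{eq:balance} shows that $s(a,j)=1$ if and only if $s(i,j)=s(i,a)$. Hence $C_a\setminus\{i\}$ is either $F_i$ or $E_i$. As the network is known, these two sets are the same in all messages of $i$. So, by Lemma \ref{lem}, if $C_a$ wins, it still wins after any change of message by a member of $X_a$. The same holds for $C_b$ and $X_b$.

By efficiency, $C_a$ wins when everyone reports $N=\{a\}$, and $C_b$ wins when everyone reports $N=\{b\}$. Consider the profile in which the members of $X_a$ report $\{b\}$ and all other agents report $\{a\}$. It is reached from the first profile by changing messages in $X_a$ one at a time, so $C_a$ wins there. It is reached from the second by changing messages in $V\setminus X_a\subseteq X_b$ one at a time, so $C_b$ wins there too. This is impossible, because $C_a$ and $C_b$ are disjoint.
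\end{proof}

\end{document}
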